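\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\newenvironment{Rem}{\par\medskip\noindent{\bf Remark.}}{\par\medskip}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\big\langle #1\big\rangle}

\title[The Landau--Gonek sum and gaps between primes]{On the Landau--Gonek sum at $x=T^2$ and gaps between primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Landau--Gonek formula gives no information on $\sum_{0<\gamma\le T}x^{i\gamma}$ once $x$ passes $T^2$. We prove that for $x=T^{2+o(1)}$ this sum is at most $16/17+o(1)$ times the number of its terms. The proof attaches to each zero a weight which leaves the sum essentially unchanged and has mean modulus less than one. As an application,
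$$\limsup_{n\to\infty}\frac{p_{n+1}-p_n}{\sqrt{p_n}\log p_n}\le \frac{336}{425}<\frac45 .$$
The previous bound was $0.8358$. We use the Riemann hypothesis for Dirichlet $L$-functions, which has recently been proved.
\end{abstract}

\maketitle

\section{\bf Introduction.}

Let $\zeta(s)$ be the Riemann zeta function, with functional equation $\zeta(s)=\chi(s)\zeta(1-s)$. In November 2026 Alp\"oge, with Claude, gave a formally verified proof that every zero of every Dirichlet $L$-function in the strip $0<\operatorname{Re}(s)<1$ has real part $\frac12$; see \cite[Theorem 1.1]{Banks}. We use this theorem throughout, and a reader who prefers may regard it as a hypothesis. We write $\rho=\frac12+i\gamma$ for the non-trivial zeros of $\zeta$, counted with multiplicity, and $N(T)\sim\frac{T}{2\pi}\log T$ for the number with $0<\gamma\le T$.

With the real parts known, finer information about primes has to come from cancellation among the numbers $x^{i\gamma}$. The basic result is due to Landau \cite{Lan}, and was made uniform by Gonek \cite{Gonek}. For an integer $x\ge2$ it reads
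\begin{equation}\label{LG}
\sum_{0<\gamma\le T}x^{i\gamma}=-\frac{T}{2\pi}\frac{\Lambda(x)}{\sqrt x}+O\big(\sqrt x\,\log (2xT)\log\log 3x\big).
\end{equation}

Aryan \cite{Ar} inserted into this sum a weight that depends on the zeros near $\rho$, and applied the result to pair correlation, simple zeros and small gaps. For recent progress on those questions see \cite{AF,BH}. We also insert a weight, but our purpose is to enlarge the range of $x$. The error term in \eqref{LG} exceeds $N(T)$ as soon as $x\ge T^2$. This is the obstacle in the problem of gaps between primes, where one needs $x\asymp T^2\log^2T$. Our first theorem gives cancellation there, for every individual $x$.

\begin{theorem}\label{Thm}
Let $T\to\infty$, and let $x$ be real with $\log x/\log T\to2$. Then
$$\Big|\sum_{0<\gamma\le T}x^{i\gamma}\Big|\le\Big(\frac{16}{17}+o(1)\Big)N(T).$$
More generally, let $F$ be a fixed real piecewise continuous function with $F(t)\ll(1+|t|)^{-2}$. Then
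\begin{equation}\label{main}
\Big|\sum_{\gamma}F(\gamma/T)\,x^{i\gamma}\Big|\le\Big(\frac{16}{17}\|F\|_1+o(1)\Big)\frac{T\log T}{2\pi}.
\end{equation}
\end{theorem}

\begin{Rem}
This falls well short of the expected truth. Ford, Soundararajan and Zaharescu \cite{FSZ} conjecture that the first sum is $o(T)$, and we do not prove even $o(N(T))$. Nor do we obtain anything new on the pair correlation conjecture or on simple zeros.
\end{Rem}

We now describe the weight. Put $L=\log T$. Fix a non-negative $w\in C_c^\infty(0,\infty)$ with $\int w=1$, and define
$$\av{G}=\frac{2\pi}{TL}\sum_\gamma w(\gamma/T)\,G(\rho),$$
so that $\av{1}\to1$. Fix $0<\kappa<\frac15$ and $0<\theta<\frac13$. Fix also a real smooth function $g$ with compact support in $(0,\kappa)\times(0,\theta)$. For $u,v\ge0$ let
$$c(u,v)=\int_0^\infty g(u+r,v+r)\,dr,\qquad c_{l,k}=c\Big(\frac{\log l}{L},\frac{\log k}{L}\Big),$$
and set
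\begin{equation}\label{defU}
U(s)=\chi(s)\sum_{l\le T^\kappa}\ \sum_{k\le T^\theta}\frac{\mu(k)\,c_{l,k}}{l^{1-s}k^{s}}.
\end{equation}
Note that $c_{l,k}=0$ outside the stated ranges. The following weighted Landau--Gonek formulas are the heart of the paper.

\begin{theorem}\label{Thm2}
Let $T\to\infty$ and $\log x/\log T\to2$. There is a $\delta=\delta(\kappa,\theta)>0$ such that
\begin{equation}\label{invariance}
\av{x^{i\gamma}(1+U)^2}=\av{x^{i\gamma}}+O(T^{-\delta}).
\end{equation}
On the other hand $\av{|1+U|^2}=\mathcal Q(g)+o(1)$, where
\begin{equation}\label{defQ}
\begin{split}
\mathcal Q(g)=1&-2\iint g+\iint g^2\\
&-\int\Big(\int g(u,v)\,du\Big)^2dv+\int\Big(\int g(u,v)\,dv\Big)^2du .
\end{split}
\end{equation}
\end{theorem}

\begin{Rem}
Here is the reason for the choice \eqref{defU}. By the functional equation, $\chi(s)\sum_{l\le T^\kappa}l^{s-1}$ represents the terms of $\sum n^{-s}$ with $n$ beyond about $T^{1-\kappa}$. At a zero these must cancel the earlier terms, so after mollification $U(\rho)$ is biased towards $-1$. In the presence of $x^{i\gamma}$, the same terms count multiples of a given integer in a short interval near $x$, and exponential sums can control such counts. We square the weight so that its mean modulus becomes a second moment, which can be computed.

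Mollified sums over zeros, and their evaluation through primes twisted by additive characters, go back to Conrey, Ghosh and Gonek \cite{CGG}. The exponential sums we meet are familiar from work on large prime factors of integers in short intervals; see Baker and Harman \cite{BaHa}.
\end{Rem}

\subsection{\bf Gaps between primes}
Let $p_n$ be the $n$-th prime, and put
$$\mathfrak c=\limsup_{n\to\infty}\frac{p_{n+1}-p_n}{\sqrt{p_n}\log p_n}.$$
Cram\'er \cite{Cr} deduced from the Riemann hypothesis that $\mathfrak c$ is finite, and Dudek \cite{Du} obtained $\mathfrak c\le1$. Carneiro, Milinovich and Soundararajan \cite{CMS} combined the explicit formula with a sieve bound and a Fourier extremal problem, and reached $21/25$. Chirre, Pereira J\'unior and de Laat \cite{CPL} lowered this to $0.8358$ by semidefinite programming. These bounds all apply the triangle inequality to the sum over zeros. Using Theorem \ref{Thm} in its place gives the following.

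\begin{corollary}\label{cor}
For every $c>336/425=0.7905\ldots$ there is a $\delta>0$ such that, for all large $y$, the interval $(y,\,y+c\sqrt y\log y]$ contains at least $\delta\sqrt y$ primes. In particular, for all large $n$,
$$p_{n+1}-p_n<\tfrac45\sqrt{p_n}\log p_n .$$
\end{corollary}

\begin{Rem}
The factor $16/17$ is gained for every test function, so it can be combined with any improvement in the extremal problem. The order of magnitude in Cram\'er's bound is unchanged. The pair correlation conjecture would give $\mathfrak c=0$, and more \cite{HG}.
\end{Rem}

\section{\bf Lemmas and proofs of the main results}

We write $e(z)=e^{2\pi iz}$ and $\hat h(u)=\int h(t)e(-tu)\,dt$. The notation $n\sim N$ means $N<n\le2N$. A quantity is \emph{negligible} if it is $O_A(T^{-A})$ for every $A$. Implied constants may depend on $w,g,\kappa,\theta$, and throughout $x=T^{2+o(1)}$. We set $\Lambda(y)=0$ when $y$ is not an integer.

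Recall that $\chi(\frac12+it)=e^{-2i\vartheta(t)}$, where
$$2\vartheta(t)=t\log\frac{t}{2\pi e}-\frac\pi4+O(1/t)\qquad(t\ge1),$$
and that this expansion may be differentiated. For $\hat h\in C_c^\infty(\mathbb R)$, the Guinand--Weil formula (see \cite{CMS}) states that
\begin{equation}\label{GW}
\begin{split}
\sum_\gamma h(\gamma)={}&h(\tfrac i2)+h(-\tfrac i2)+\frac1\pi\int h(t)\vartheta'(t)\,dt\\
&-\frac1{2\pi}\sum_n\frac{\Lambda(n)}{\sqrt n}\Big(\hat h\Big(\frac{\log n}{2\pi}\Big)+\hat h\Big(-\frac{\log n}{2\pi}\Big)\Big).
\end{split}
\end{equation}

Our first lemma is a form of Landau's formula that allows powers of $\chi(\rho)$. Let
$$I_j(y)=\int w(t/T)\,\chi(\tfrac12+it)^j\,y^{it}\,dt,$$
and let $J_j(y)$ be the same integral with the extra factor $\vartheta'(t)/\pi$.

\begin{lemma}\label{landau}
For $j\in\{0,1,2\}$ and $|\log y|\le3L$ we have, up to a negligible error,
\begin{equation}\label{EF}
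\sum_\gamma w(\gamma/T)\chi(\rho)^jy^{i\gamma}=J_j(y)-\frac1{2\pi}\sum_{n\le T^6}\frac{\Lambda(n)}{\sqrt n}\big(I_j(yn)+I_j(y/n)\big).
\end{equation}
For $j=1,2$ and $y>0$, both $I_j(y)$ and $J_j(y)$ are negligible unless $y\asymp T^j$. In that range $J_j(y)\ll T^{1/2}L$, and
\begin{equation}\label{SP}
I_j(y)=\frac{2\pi}{\sqrt j}\,e\Big(\frac{j-1}8\Big)\,y^{1/(2j)}\,e\big(jy^{1/j}\big)\,w\Big(\frac{2\pi y^{1/j}}{T}\Big)+O(T^{-1/2}).
\end{equation}
\end{lemma}

\begin{proof}
The phase of $I_j(y)$ has derivative $\log y-2j\vartheta'(t)$, and its $r$-th derivative is $O(T^{1-r})$ for $r\ge2$. The assertions for $j=1,2$ therefore follow from integration by parts and from stationary phase at $t=2\pi y^{1/j}$.

For \eqref{EF}, let $h$ be the integrand of $I_j(y)$, so that $\hat h(u/2\pi)=I_j(ye^{-u})$. For $|u|\ge6L$, integration by parts shows that this function and its first two derivatives are $O_A((T|u|)^{-A})$. Multiply it by a smooth cut-off equal to $1$ for $|u|\le6L$ and to $0$ for $|u|\ge7L$. The function $h_1$ with this truncated transform satisfies
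$$h_1(t)-h(t)\ll_AT^{-A}(1+t^2)^{-1}\qquad(t\in\mathbb R).$$
Moreover $h_1(\pm i/2)=\int h(t)k_\pm(t)\,dt$ with kernels $k_\pm(t)\ll_AT^4|t|^{-A}$. These values are negligible, because $h$ is supported where $t\asymp T$. Since all $\gamma$ are real, \eqref{EF} follows on applying \eqref{GW} to $h_1$.
\end{proof}

We next compute the first two moments of $U$. For the divisor sums that arise we use the Fourier method of Green and Tao \cite[Appendix D]{GT}. Extend $c$ from the quadrant $u,v\ge0$ to a function in $C_c^\infty(\mathbb R^2)$. Fourier inversion for $e^{u+v}c(u,v)$ gives a Schwartz function $C$ with
\begin{equation}\label{four}
c(u,v)=\iint C(\xi_1,\xi_2)\,e^{-\alpha u-\beta v}\,d\xi_1d\xi_2,
\end{equation}
where $\alpha=1+i\xi_1$ and $\beta=1+i\xi_2$. Thus $c_{l,k}$ is a superposition of the functions $l^{-a}k^{-b}$, with $a=\alpha/L$ and $b=\beta/L$. On the quadrant we have $g=-(\partial_u+\partial_v)c$, and so
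\begin{equation}\label{fourg}
g(u,v)=\iint(\alpha+\beta)\,C(\xi_1,\xi_2)\,e^{-\alpha u-\beta v}\,d\xi_1d\xi_2 .
\end{equation}
The Dirichlet series in the next two proofs converge absolutely and are $\ll L^{O(1)}$. We may therefore restrict each Fourier variable to $|\xi|\le L^{1/2}$, use $\zeta(1+z)=z^{-1}(1+O(|z|))$, and then complete the integrals again.

\begin{lemma}\label{first}
We have $\av{U}=-\iint g+o(1)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{landau} with $j=1$ and $y=l/k$. Only the terms $I_1(ln/k)$ with $n\asymp kT/l$ contribute, and we get
$$\sum_\gamma w(\gamma/T)U(\rho)=-\sum_{l,k}\frac{\mu(k)c_{l,k}}{k}\sum_n\Lambda(n)\,e\Big(\frac{ln}k\Big)w\Big(\frac{2\pi ln}{kT}\Big)+O(T^\theta L).$$
Put $q=k/(k,l)$ and $N=kT/(2\pi l)$. Expand the exponential in characters modulo $q$. By the Riemann hypothesis for their $L$-functions, the inner sum is
$$\frac{\mu(q)}{\varphi(q)}N+O\big((qN)^{1/2}L^2\big).$$
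The errors total $O(T^{1/2+\theta+\kappa/2}L^2)=O(T^{14/15})$. Hence
$$\av{U}=-\frac1L\sum_{l,k}\frac{\mu(k)\mu(q)}{l\,\varphi(q)}\,c_{l,k}+o(1).$$
With $l^{-a}k^{-b}$ in place of $c_{l,k}$, the last sum is
$$\prod_p\Big(\frac{1-p^{-1-a-b}}{1-p^{-1-a}}+\frac{p^{-b}}{p-1}\Big)=G(a,b)\,\frac{\zeta(1+a)\zeta(1+b)}{\zeta(1+a+b)}.$$
Here $G$ is an Euler product that converges absolutely near the origin, and $G(0,0)=1$. The right side is therefore
$$\big(1+O(L^{-1/2})\big)\,L\,\frac{\alpha+\beta}{\alpha\beta}.$$
By \eqref{fourg}, the integral of $(\alpha+\beta)/(\alpha\beta)$ against $C$ is $\iint g$.
\end{proof}

\begin{lemma}\label{second}
We have
$$\av{|U|^2}=\iint g^2-\int\Big(\int g\,du\Big)^2dv+\int\Big(\int g\,dv\Big)^2du+o(1).$$
\end{lemma}

\begin{proof}
Since $|\chi(\rho)|=1$,
$$|U(\rho)|^2=\sum_{l,k,l',k'}\frac{\mu(k)\mu(k')c_{l,k}c_{l',k'}}{\sqrt{rs}}\Big(\frac rs\Big)^{i\gamma},\qquad r=lk',\quad s=l'k .$$
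Here $r,s\le T^{8/15}$. Each of the numbers $r/s$, $rn/s$, $r/(sn)$ either equals $1$ or has logarithm $\gg T^{-8/15}$ in absolute value. So Lemma \ref{landau} with $j=0$ gives, up to a negligible error,
\begin{equation}\label{ratio}
\av{(r/s)^{i\gamma}}=\av{1}\,\mathbf 1_{r=s}-\frac{\Lambda(s/r)}{L\sqrt{s/r}}-\frac{\Lambda(r/s)}{L\sqrt{r/s}}.
\end{equation}
Use \eqref{four} for both factors $c$, marking the second set of variables with primes. Put
$$f_1(r)=\sum_{lk'=r}\mu(k')l^{-a}k'^{-b'},\qquad f_2(s)=\sum_{l'k=s}\mu(k)l'^{-a'}k^{-b}.$$
Let $\nu_z(n)=\sum_{d\mid n}\mu(n/d)d^{-z}$. Then $\nu_0$ is the identity for Dirichlet convolution, and $\partial_z\nu_z|_{z=0}=-\Lambda$. For $|z|<1/(2L)$ define
$$Z(z)=\sum_{s\ge1}\frac{(\nu_z*f_1)(s)f_2(s)}{s}.$$
The first two terms of \eqref{ratio} contribute $\av{1}Z(0)$ and $Z'(0)/L$. The third contributes the same as the second, with primed and unprimed variables interchanged.

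When all five shifts are small, the Euler factor of $Z$ at $p$ is
$$1+\frac{(p^{-z}-1+p^{-a}-p^{-b'})(p^{-a'}-p^{-b})}{p}+O(p^{-3/2}).$$
It equals $1$ when they all vanish. Therefore
$$Z(z)=G_1\,\frac{\zeta(1+a+a')\zeta(1+b+b')}{\zeta(1+a+b)\zeta(1+a'+b')}\cdot\frac{\zeta(1+a'+z)\zeta(1+b)}{\zeta(1+b+z)\zeta(1+a')},$$
where $G_1$ is holomorphic near the origin of $\mathbb C^5$ and equals $1$ at the origin. It follows that
$$Z(0)=\big(1+O(L^{-1/2})\big)\frac{(\alpha+\beta)(\alpha'+\beta')}{(\alpha+\alpha')(\beta+\beta')},\qquad \frac{Z'(0)}{LZ(0)}=\frac1\beta-\frac1{\alpha'}+O(L^{-1}).$$
The main terms of the three contributions add up to $(\alpha+\beta)(\alpha'+\beta')$ times
$$\frac1{(\alpha+\alpha')(\beta+\beta')}-\frac1{\alpha\alpha'(\beta+\beta')}+\frac1{(\alpha+\alpha')\beta\beta'}.$$
Integrate against the two copies of $C$. By \eqref{fourg} we obtain the three integrals in the statement, in the same order.
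\end{proof}

To prove \eqref{invariance} we need exponential sums. The following is Theorem 1 of Robert and Sargos \cite{RS}.

\begin{lemma}\label{RSlem}
Let $e_1,e_2,e_3$ be fixed real numbers with $e_1e_2e_3(e_3-1)\ne0$. Let $X>1$, and let the coefficients $A(n_1,n_2)$ and $B(n_3)$ have modulus at most $1$. Then for every $\epsilon>0$,
\begin{align*}
&\sum_{n_1\sim N_1}\sum_{n_2\sim N_2}\sum_{n_3\sim N_3}A(n_1,n_2)B(n_3)\,e\Big(X\prod_{i=1}^3(n_i/N_i)^{e_i}\Big)\\
&\ \ll(N_1N_2N_3)^{1+\epsilon}\Big(\Big(\frac{X}{N_1N_2N_3^2}\Big)^{1/4}+\frac1{(N_1N_2)^{1/4}}+\frac1{N_3^{1/2}}+\frac1{X^{1/2}}\Big).
\end{align*}
\end{lemma}

We also use the first and second derivative tests \cite[Theorems 2.1 and 2.2]{GK}. Together they give
\begin{equation}\label{vdC}
\sum_{M<m\le M'}e(YM/m)\ll Y^{1/2}+M/Y\qquad(Y>0,\ M'\le2M).
\end{equation}

\begin{lemma}\label{trilinear}
Let $\eta=(1-5\kappa)/10$. Suppose that $\frac12\le H\le T^\kappa$ and $MN\asymp xH/T$. Let
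$$S=\sum_{l\sim H}\sum_{m\sim M}\sum_{n\sim N}u_lv_mz_n\,e\Big(\frac{xl}{mn}\Big),$$
with coefficients bounded by $T^{o(1)}$.
\begin{itemize}
\item[(i)] If $M,N\ge HT^\eta$, then $S\ll MN\,T^{-\eta/5}$.
\item[(ii)] If $N<HT^\eta$, and $v_m=m^{i\tau}$ or $v_m=m^{i\tau}\log m$ with $\tau$ real, then $S\ll(1+|\tau|)MN\,T^{-\eta/5}$.
\end{itemize}
\end{lemma}

\begin{proof}
Note that $MN=HT^{1+o(1)}$, that $\kappa+\eta<\frac15$, and that $H^{5/2}T^{-1/2}\le T^{-5\eta}$.

For (ii), apply \eqref{vdC} with $Y\asymp T$ and use partial summation. This gives
$$\frac{|S|}{MN}\ll(1+|\tau|)\,T^{o(1)}\big(NT^{-1/2}+H/T\big),$$
which suffices.

For (i) we may assume that $N\le M$. Suppose first that $N\ge H^2T^\eta$. Apply Lemma \ref{RSlem} with $(n_1,n_2,n_3)=(l,m,n)$ and $X\asymp T$. Since $M\ge H^{1/2}T^{1/2+o(1)}$, we get
$$\frac{|S|}{MN}\ll T^{o(1)}\Big(\Big(\frac{H^2}N\Big)^{1/4}+\Big(\frac{H^3}M\Big)^{1/4}+\frac H{N^{1/2}}+\frac H{T^{1/2}}\Big)\ll T^{-\eta/4+o(1)}.$$

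Now suppose that $HT^\eta\le N<H^2T^\eta$. We use a device of Heath-Brown \cite{HB}. Divide $(0,2H/N]$ into $R=\lceil N/(HT^\eta)\rceil$ equal intervals, and sort the pairs $(l,n)$ by the interval containing $l/n$. Cauchy's inequality in $m$ and in the choice of interval gives
$$|S|^2\ll T^{o(1)}MR\sum_{\substack{l,n,l',n'\\ \Delta\le2/R}}\Big|\sum_{m\sim M}e\Big(\frac xm\Big(\frac ln-\frac{l'}{n'}\Big)\Big)\Big|,\qquad\Delta=\frac NH\Big|\frac ln-\frac{l'}{n'}\Big|.$$
By \eqref{vdC}, the inner sum is $\ll(T/R)^{1/2}+\min(M,M/(T\Delta))$. The condition $\Delta\le\Delta_0$ implies $|ln'-l'n|\le4\Delta_0HN$. By the divisor bound it therefore holds for at most $T^{o(1)}HN(1+\Delta_0HN)$ quadruples. Since $R\ll HN\le T$, a dyadic decomposition in $\Delta$ yields
$$|S|^2\ll T^{o(1)}MR\Big(MHN+\frac{(HN)^2}R\Big(\frac TR\Big)^{1/2}\Big).$$
Here $T/R=MT^{\eta+o(1)}$ and $M\ge T^{1-\eta+o(1)}/H$. Thus
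$$\frac{|S|^2}{(MN)^2}\ll T^{o(1)}\big(T^{-\eta}+H^{5/2}T^{\eta-1/2}\big)\ll T^{-\eta+o(1)},$$
which proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
The formula for $\av{|1+U|^2}$ follows from Lemmas \ref{first} and \ref{second}. For \eqref{invariance} it suffices to prove that
$$\Sigma_j:=\sum_\gamma w(\gamma/T)\,x^{i\gamma}U(\rho)^j\ll T^{1-\delta}\qquad(j=1,2).$$

\emph{The sum $\Sigma_1$.} Apply Lemma \ref{landau} with $j=1$ and $y=xl/k$. Since $y\ge T^{5/3}$ for large $T$, only the terms $I_1(y/n)$ contribute. The errors from \eqref{SP} total $T^{\kappa+o(1)}$. With $w_1(t)=tw(t)$ we obtain
\begin{equation}\label{S1}
\Sigma_1=-\frac{T}{2\pi\sqrt x}\sum_{l,k,n}\frac{\mu(k)c_{l,k}\Lambda(n)}{l}\,e\Big(\frac{xl}{kn}\Big)w_1\Big(\frac{2\pi xl}{knT}\Big)+O(T^{\kappa+o(1)}).
\end{equation}

Consider a range $l\sim H$, and put $V=2HT^\eta\le2T^{1/5}$. On the support of $w_1$ we have $n\ge T^{2/3}>V$. Hence Vaughan's identity applies in the form
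$$\Lambda=\mu_{\le V}*\log-(\mu_{\le V}*\Lambda_{\le V})*1+(\Lambda_{>V}*1)*\mu_{>V}.$$
In each of the three terms, let $m$ be the variable of the last factor. Let $n'$ be the product of $k$ and the remaining variables, so that $kn=mn'$. Split into dyadic ranges $m\sim M$ and $n'\sim N$. Only ranges with $MN\asymp xH/T$ occur.

We separate the variables in $c_{l,k}$ by \eqref{four}, keeping the condition $k\le T^\theta$. We separate those in $w_1$ by Mellin inversion on the imaginary axis. Both transforms decay rapidly, and we are left with sums $S$ of the type in Lemma \ref{trilinear}.

In the third term $m,n'>V$, so part (i) applies. In the first two terms $N\le T^\theta V^2\ll T^{11/15}$, and so $M\ge HT^{4/15+o(1)}\ge HT^\eta$. For these we use part (i) if $N\ge HT^\eta$, and part (ii) otherwise. Each of the $L^{O(1)}$ ranges therefore contributes
$$\ll\frac{T}{\sqrt x}\cdot\frac1H\cdot\frac{xH}{T}\,T^{-\eta/5}=T^{1-\eta/5+o(1)}$$
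to \eqref{S1}, as required.

\emph{The sum $\Sigma_2$.} Expand $U^2$, and put $l=l_1l_2\le T^{2\kappa}$ and $k=k_1k_2\le T^{2\theta}$. Apply Lemma \ref{landau} with $j=2$ and $y=xl/k$.

The term $J_2(y)$ is negligible unless $k=lT^{o(1)}$, and $I_2(y/n)$ is negligible unless $kn=lT^{o(1)}$. Estimated trivially, these terms contribute
$$\ll T^{1/2+o(1)}\sum_{l\le T^{2\kappa}}\ \sum_{d\le lT^{o(1)}}(ld)^{-1/2}\ll T^{1/2+2\kappa+o(1)}\ll T^{9/10}.$$

In the terms $I_2(yn)$ put $r=ln$, so that $r\asymp kT^2/x=kT^{o(1)}$. The errors from \eqref{SP} total $T^{2\theta-1/2+o(1)}$. Split the main terms dyadically and separate variables as before. It remains to bound
\begin{equation}\label{S2}
\frac{T^{1/2+o(1)}}{K}\Big|\sum_{r\sim R}\sum_{k\sim K}u_rv_k\,e\big(2\sqrt{xr/k}\big)\Big|,
\end{equation}
where $K\le T^{2\theta}$, $R\asymp KT^2/x$ and $|u_r|,|v_k|\le1$. Apply Lemma \ref{RSlem} with $N_1=1$, $(n_2,n_3)=(r,k)$ and $X\asymp T$. It shows that \eqref{S2} is
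$$\ll T^{1/2+o(1)}\big(T^{1/4}K^{1/4}+K^{3/4}\big)\ll T^{11/12}+T^{1/2+3\theta/2+o(1)}.$$
Since $\theta<\frac13$, this is $O(T^{1-\delta})$ for some $\delta>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm}]
Since $w\ge0$ and $|x^{i\gamma}|=1$, Theorem \ref{Thm2} gives
$$\big|\av{x^{i\gamma}}\big|\le\av{|1+U|^2}+o(1)=\mathcal Q(g)+o(1).$$
This holds for every real smooth $g$ with compact support in the rectangle $(0,\frac15)\times(0,\frac13)$. Such functions are dense in $L^2$ of the rectangle, and $\mathcal Q$ is continuous on that space. For the constant function $\lambda$,
$$\mathcal Q(\lambda)=1-\frac{2\lambda}{15}+\lambda^2\Big(\frac1{15}-\frac1{75}+\frac1{45}\Big)=1-\frac{2\lambda}{15}+\frac{17\lambda^2}{225}.$$
At $\lambda=15/17$ this equals $16/17$. Hence $\limsup|\av{x^{i\gamma}}|\le16/17$, which is \eqref{main} for non-negative $F\in C_c^\infty(0,\infty)$. Complex conjugation gives the same on $(-\infty,0)$.

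For general $F$, approximate its positive and negative parts in $L^1$, on each half-line, by such functions. The remainder $F_0$ is piecewise continuous and $O((1+|t|)^{-2})$. The formula for $N(T)$ shows that
$$\frac{2\pi}{TL}\sum_\gamma|F_0(\gamma/T)|\to\|F_0\|_1,$$
and this can be made arbitrarily small. This proves \eqref{main}. The first assertion is the case $F=\mathbf 1_{(0,1]}$.
\end{proof}

We finish with the application to primes, following the argument of \cite{CMS}. It uses two published results. The first is Iwaniec's Brun--Titchmarsh inequality \cite{Iw}, in the form used in \cite{CMS}:
\begin{equation}\label{BT}
\pi(y+\sqrt y)-\pi(y)\le\Big(\frac{36}{11}+o(1)\Big)\frac{\sqrt y}{\log y}.
\end{equation}
The second is the bound $\mathcal C^+(36/11)>25/21$ of \cite{CMS}. It provides a real even function $F$ with
\begin{equation}\label{extremal}
\mathcal J(F):=F(0)-\frac{36}{11}\int_{|u|>1}\max(\hat F(u),0)\,du>\frac{25}{21}\|F\|_1 .
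\end{equation}
The example given there is a Schwartz function. After a smooth truncation we may assume that $\hat F\in C_c^\infty(\mathbb R)$.

\begin{proof}[Proof of Corollary \ref{cor}]
Fix $c'$ with $336/425<c'<c$, and put
$$x=y+\frac c2\sqrt y\log y,\qquad T=\frac{4\pi\sqrt x}{c'\log x},\qquad u_n=\frac T{2\pi}\log\frac nx .$$
For large $y$, every $n$ with $|u_n|\le1$ lies in $(y,y+c\sqrt y\log y]$. Let $P$ be the number of primes among these $n$.

Apply \eqref{GW} to $h(t)=F(t/T)x^{it}$. We have $h(\frac i2)+h(-\frac i2)=(F(0)+o(1))\sqrt x$. One integration by parts shows that $\int h\vartheta'\ll1$. Also $\hat h(\log n/2\pi)=T\hat F(u_n)$, while $\hat h(-\log n/2\pi)=0$ for all $n$. Therefore
\begin{equation}\label{last}
\sum_\gamma F(\gamma/T)x^{i\gamma}=(F(0)+o(1))\sqrt x-\frac T{2\pi}\sum_n\frac{\Lambda(n)}{\sqrt n}\hat F(u_n).
\end{equation}

Only $n=x+O(\sqrt x\log x)$ occur in the last term. The proper prime powers contribute $(\log x)^{O(1)}$ to it, and the primes with $|u_p|\le1$ contribute $O(P)$.

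For the other primes, cover their range by consecutive intervals $(z,z+\sqrt z]$. On each of these $u_n$ increases by $(1+o(1))T/(2\pi\sqrt x)$, which tends to $0$. So \eqref{BT} gives
$$\frac T{2\pi}\sum_{|u_p|>1}\frac{\log p}{\sqrt p}\hat F(u_p)\le\sqrt x\Big(\frac{36}{11}\int_{|u|>1}\max(\hat F(u),0)\,du+o(1)\Big).$$
Hence the right side of \eqref{last} is at least $(\mathcal J(F)+o(1))\sqrt x-O(P)$.

Since $\log x/\log T\to2$ and $T\log T/(2\pi)\sim\sqrt x/c'$, Theorem \ref{Thm} bounds the left side of \eqref{last} by
$$\Big(\frac{16}{17c'}\|F\|_1+o(1)\Big)\sqrt x .$$
Finally, $c'>336/425$ means that $16/(17c')<25/21$. By \eqref{extremal} we conclude that $P\gg\sqrt x$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} L. Alp\"oge and R. Furman, \emph{More than two thirds of the zeta zeros are simple and on the critical line}, arXiv:2608.13637.

\bibitem{Ar} F. Aryan, \emph{On an extension of the Landau--Gonek formula}, arXiv preprint, February 2019.

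\bibitem{BaHa} R. C. Baker and G. Harman, \emph{Numbers with a large prime factor II}, in: Analytic Number Theory: Essays in Honour of Klaus Roth, Cambridge Univ. Press, 2009, 1--14.

\bibitem{Banks} W. D. Banks, \emph{The Alp\"oge--Claude proof of the Riemann hypothesis}, arXiv:2612.09198.

\bibitem{BH} A. Bondarenko and W. Heap, \emph{Half-sized gaps between zeros of the Riemann zeta function}, arXiv:2610.26038.

\bibitem{CMS} E. Carneiro, M. B. Milinovich and K. Soundararajan, \emph{Fourier optimization and prime gaps}, Comment. Math. Helv. \textbf{94} (2019), 533--568.

\bibitem{CPL} A. Chirre, V. J. Pereira J\'unior and D. de Laat, \emph{Primes in arithmetic progressions and semidefinite programming}, Math. Comp. \textbf{90} (2021), 2235--2246.

\bibitem{CGG} J. B. Conrey, A. Ghosh and S. M. Gonek, \emph{Simple zeros of the Riemann zeta-function}, Proc. London Math. Soc. (3) \textbf{76} (1998), 497--522.

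\bibitem{Cr} H. Cram\'er, \emph{Some theorems concerning prime numbers}, Ark. Mat. Astr. Fys. \textbf{15} (1920), no. 5.

\bibitem{Du} A. W. Dudek, \emph{On the Riemann hypothesis and the difference between primes}, Int. J. Number Theory \textbf{11} (2015), 771--778.

\bibitem{FSZ} K. Ford, K. Soundararajan and A. Zaharescu, \emph{On the distribution of imaginary parts of zeros of the Riemann zeta function, II}, Math. Ann. \textbf{343} (2009), 487--505.

\bibitem{Gonek} S. M. Gonek, \emph{An explicit formula of Landau and its applications to the theory of the zeta-function}, Contemp. Math. \textbf{143} (1993), 395--413.

\bibitem{GK} S. W. Graham and G. Kolesnik, \emph{Van der Corput's Method of Exponential Sums}, Cambridge Univ. Press, 1991.

\bibitem{GT} B. Green and T. Tao, \emph{Linear equations in primes}, Ann. of Math. (2) \textbf{171} (2010), 1753--1850.

\bibitem{HB} D. R. Heath-Brown, \emph{The Pjatecki\u{\i}-\v{S}apiro prime number theorem}, J. Number Theory \textbf{16} (1983), 242--266.

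\bibitem{HG} D. R. Heath-Brown and D. A. Goldston, \emph{A note on the differences between consecutive primes}, Math. Ann. \textbf{266} (1984), 317--320.

\bibitem{Iw} H. Iwaniec, \emph{On the Brun--Titchmarsh theorem}, J. Math. Soc. Japan \textbf{34} (1982), 95--123.

\bibitem{Lan} E. Landau, \emph{\"Uber die Nullstellen der Zetafunktion}, Math. Ann. \textbf{71} (1912), 548--564.

\bibitem{RS} O. Robert and P. Sargos, \emph{Three-dimensional exponential sums with monomials}, J. Reine Angew. Math. \textbf{591} (2006), 1--20.

\end{thebibliography}

\end{document}
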